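\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal rates for the deterministic particle approximation of aggregation-diffusion equations on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nearest-neighbour particle scheme with piecewise constant densities for a one-dimensional aggregation-diffusion equation, set directly on the real line. We show that the whole sequence of approximations converges strongly in $L^1$ to the unique weak solution, for every initial probability measure and every continuous, strictly increasing and unbounded diffusion law.

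For the diffusions $\rho^m$, $m\ge1$, we determine the exact order of the worst-case $L^1$ error with $N$ particles. For compactly supported data it is $N^{-2/(m+1)}$ if $m>1$ and $N^{-1}\log N$ if $m=1$. For data with a finite $q$-th moment, and kernels whose derivative has bounded variation, it is $N^{-2q/((m+1)(q+1))}$. Vacuum and atoms are allowed.
\end{abstract}

\section{Introduction}

This paper concerns the approximation by finitely many deterministic particles of the aggregation-diffusion equation
\begin{equation}\label{eq:pde}
\partial_t\rho=\partial_x\big(\rho\,\partial_x(K*\rho)+\partial_x\phi(\rho)\big),\qquad t>0,\ x\in\R,
\end{equation}
whose initial datum is a probability measure $\bar\rho$. Our standing hypotheses on the kernel and on the diffusion law are
\begin{align}
&K\text{ is even},\qquad K\in C^0(\R)\cap C^2(\R\setminus\{0\}),\qquad K',K''\in L^\infty(\R\setminus\{0\});\label{eq:K}\\
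&\phi\text{ is an increasing homeomorphism of }[0,\infty).\label{eq:phi}
\end{align}
They allow the Yukawa, double Yukawa, Gaussian and Newtonian kernels with either sign, and all the laws $\phi(\rho)=\rho^m$, $m>0$. Formally, \eqref{eq:pde} is the Wasserstein gradient flow of $\frac12\int\rho\,K*\rho+\int W(\rho)$, where $\phi(\rho)=\rho W'(\rho)-W(\rho)$.

By a \emph{weak solution} we mean a narrowly continuous curve $(\rho(t))_{t\ge0}$ of probability measures with $\rho(0)=\bar\rho$, such that
\[
\rho\in L^\infty((\tau,T)\times\R),\qquad \phi(\rho)\in(L^1+L^\infty)((0,T)\times\R)\qquad\text{for all }0<\tau<T,
\]
and such that \eqref{eq:pde} holds in distributions on $(0,\infty)\times\R$.

Let $N\ge2$ and $h=1/N$. The particles $x_0<\dots<x_N$ move according to
\begin{equation}\label{eq:ode}
\dot x_k=-h\sum_{j\ne k}K'(x_k-x_j)-\frac{\phi(\rho_k)-\phi(\rho_{k-1})}{h},\qquad \rho_k=\frac h{x_{k+1}-x_k},\qquad \rho_{-1}=\rho_N=0,
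\end{equation}
and the approximate density is
\begin{equation}\label{eq:rhoN}
\rho^N=\sum_{k=0}^{N-1}\frac{h}{x_{k+1}-x_k}\one_{[x_k,x_{k+1})}.
\end{equation}

\medskip
Schemes of this type go back to Russo \cite{Ru} and to Gosse and Toscani \cite{GT}. For conservation laws, the many-particle limit is due to Di Francesco and Rosini \cite{DR}. With diffusion, convergence on bounded intervals and away from vacuum was proved in \cite{MO,MS,FR}.

Our starting point is the work of Daneri, Radici and Runa \cite{DRR}, extended to nonlinear mobilities in \cite{DRR2}. They treat bounded data on $\R$ with a finite first moment. In addition to \eqref{eq:K}--\eqref{eq:phi}, they assume $K\in L^\infty$, $K'\in L^1$ and several growth conditions on $\phi\in C^1$. They run the scheme on a torus and reach a solution of \eqref{eq:pde} by three successive limits along subsequences: first $N\to\infty$, then the torus grows, and finally a positive approximation of the datum is removed.

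The closest later result is that of Di Francesco and Matthes \cite{DM}, who study \eqref{eq:ode} for $K=0$ and $\phi(\rho)=\rho^m$, $m>1$. From a discrete Aronson--B\'enilan inequality they derive $L^\infty$ decay, a bound on the support, and $L^1$ convergence for $L^1$ data under a condition on the sampling. Related variational limits were obtained in \cite{DGW} at fixed time step and in \cite{McS} for hypersingular interactions. The blob method \cite{CCP} is a different approach. The convergence theorems just quoted come without a rate.

Rates are known for particle schemes for first-order conservation laws \cite{MRS,Or}, for smooth solutions and a related Lagrangian scheme \cite{DLWY}, and in Wasserstein distance for nonlocal regularizations of the quadratic porous medium equation \cite{AZ,CGS}. We know of no earlier rate for \eqref{eq:ode} with vacuum or rough data, even when $K=0$.

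\medskip
We first show that the scheme is globally defined and has a smoothing effect.

\begin{theorem}[$L^\infty$ bound]\label{thm:linfty}
For every $N\ge2$ and every ordered initial configuration, \eqref{eq:ode} has a unique global ordered solution. There is $C=C(K,\phi(1))$ such that for all $t>0$
\[
\phi\big(\|\rho^N(t)\|_{L^\infty}\big)\le C+C\min\Big\{\phi\big(\|\rho^N(0)\|_{L^\infty}\big),\ \inf_{r>0}\Big(\phi(r)+\frac1{rt}\Big)\Big\}.
\]
\end{theorem}

The next theorem replaces the three limits of \cite{DRR} by a single one, with no subsequences and no hypothesis on the datum.

\begin{theorem}[Convergence]\label{thm:conv}
For every probability measure $\bar\rho$, equation \eqref{eq:pde} has exactly one weak solution $\rho$. If $\rho^N(0)\to\bar\rho$ narrowly, then $\rho^N(t)\to\rho(t)$ narrowly for every $t$, and $\rho^N\to\rho$ in $L^1((0,T)\times\R)$ for every $T>0$.
\end{theorem}

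To measure the error, we start the particles at the quantiles of $\bar\rho$:
\begin{equation}\label{eq:init}
x_k(0)=\inf\Big\{x:\ \bar\rho((-\infty,x])\ge\frac{k+1}{N+2}\Big\}+kh^3 .
\end{equation}
The last term only serves to separate particles that fall on the same atom. For $A>0$ and $q\in(0,\infty)$, let $\mathcal P_{q,A}$ be the set of probability measures with $\bar\rho(\{|x|>y\})\le(A/y)^q$ for all $y>0$. Let $\mathcal P_{\infty,A}$ be the set of those supported in $[-A,A]$. Put
\[
\mathcal R_N=\begin{cases}
N^{-\frac2{m+1}\cdot\frac q{q+1}}&\text{if }m\ge1,\ q<\infty,\\
N^{-\frac2{m+1}}&\text{if }m>1,\ q=\infty,\\
N^{-1}\log N&\text{if }m=1,\ q=\infty.
\end{cases}
\]
Our main result is that $\mathcal R_N$ is the exact order of the worst-case error.

\begin{theorem}[Rate of convergence]\label{thm:rate}
Let $\phi(\rho)=\rho^m$ with $m\ge1$, let $q\in(0,\infty]$ and let $\bar\rho\in\mathcal P_{q,A}$. If $q<\infty$, assume also that
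\begin{equation}\label{eq:KBV}
K''\in L^1(\R\setminus\{0\}).
\end{equation}
Then the approximation starting from \eqref{eq:init} satisfies, for all $N\ge2$ and $T>0$,
\[
\|\rho^N-\rho\|_{L^1((0,T)\times\R)}\le C(m,q,A,K,T)\,\mathcal R_N .
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
Let $K=0$, $\phi(\rho)=\rho^m$, $m\ge1$, $q\in(0,\infty]$ and $T>0$. There are $A,c>0$ with the following property. For every large $N$ there is $\bar\rho\in\mathcal P_{q,A}$, with $\|\bar\rho\|_{L^\infty}\le A$ and, if $q<\infty$, $\int|x|^q\bar\rho\le A^q$, such that
\[
\|v-\rho(t)\|_{L^1(\R)}\ge c\,\mathcal R_N
\]
for all $t\in[T/2,T]$ and every function $v$ of the form \eqref{eq:rhoN}, whatever its nodes.
\end{theorem}

Thus no other way of placing or moving the particles gives a better worst-case order. For the data considered in \cite{DRR}, bounded and with a finite first moment, the optimal rate is $N^{-1/(m+1)}$.

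Condition \eqref{eq:KBV} holds for all the kernels listed above, but it does not follow from the hypotheses of \cite{DRR}, and we do not know whether it can be removed. For diffusion laws other than $\rho^m$, $m\ge1$, we prove convergence but claim no rate.

\medskip
The proof of Theorem~\ref{thm:rate} has three ingredients.
\begin{itemize}
\item We compare the distribution functions of $\rho^N$ and $\rho$ through a functional with almost linear growth. The consistency error is then controlled by the dissipation of a logarithmic entropy of the scheme, even when a short cell lies next to a very long one. No derivative of $\rho$ is needed.
\item For compactly supported data and $m>1$ this loses a logarithm, because each dyadic level of the density contributes to the dissipation. We remove the loss by comparing the two graphs along oblique paths, with a slope adapted to each level.
\item For compactly supported data and $m=1$ we use the heat kernel and a second entropy.
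\end{itemize}
Estimating the error of a degenerate parabolic scheme in a negative norm is a classical idea on fixed meshes \cite{RW,NSV}. The oblique comparison is inspired by the L\'evy metric and by Minty's parametrization of monotone graphs. The time weight in Lemma~\ref{lem:energy} is the usual smoothing argument for gradient flows \cite{Br}, and the uniqueness proof is an $L^1$ argument in the manner of Kru\v zkov \cite{Kr}.

\section{Preliminary facts}

\subsection{Distribution functions}

For a weak solution $\rho$ we write
\[
F(t,x)=\rho(t)((-\infty,x]),\qquad P=\phi(\rho),\qquad b=-K'*\rho .
\]
Test \eqref{eq:pde} with $\chi(x/R)\int_x^\infty\varphi(t,y)\dd y$, where $\varphi$ is a test function and $\chi$ is a cut-off, and let $R\to\infty$. This gives
\begin{equation}\label{eq:F}
\partial_tF+b\rho=\partial_xP\qquad\text{in distributions on }(0,\infty)\times\R.
\end{equation}

\subsection{The particle scheme}

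Set $I_k=[x_k,x_{k+1})$, $d_k=|I_k|$, $p_k=\phi(\rho_k)$ and $b_k=-h\sum_{j\neq k}K'(x_k-x_j)$. With $\Delta p_k=p_{k+1}-2p_k+p_{k-1}$, we have
\begin{equation}\label{eq:d}
\dot d_k=-\frac1h\Delta p_k+b_{k+1}-b_k,\qquad 0\le k<N .
\end{equation}
We shall use the barrier $\psi_k=\frac12h^2(k+1)(N-k)$, $-1\le k\le N$. It satisfies $0\le\psi_k\le1$, $\psi_{-1}=\psi_N=0$ and $\Delta\psi_k=-h^2$.

Let $\mu^N=h\sum_{k=0}^N\delta_{x_k}$. For $\chi\in C^2(\R)$, summation by parts gives
\begin{equation}\label{eq:weakN}
\frac{d}{dt}\int\chi\dd\mu^N=\int\phi(\rho^N)\chi''\dd x+h\sum_kb_k\chi'(x_k).
\end{equation}

Let $F^N$ be the distribution function of $\rho^N$. It differs from that of $\mu^N$ by at most $h$. For $x\in I_k$ put $\xi=(x-x_k)/d_k$ and
\begin{equation}\label{eq:Q}
\hat b=(1-\xi)b_k+\xi b_{k+1},\qquad Q=p_k+\tfrac12\xi^2(p_{k+1}-p_k)+\tfrac12(1-\xi)^2(p_{k-1}-p_k).
\end{equation}
We extend both functions by zero outside $[x_0,x_N]$. The function $Q$ is continuous on $(x_0,x_N)$, with boundary values $p_0/2$ and $p_{N-1}/2$. Since $F^N=(k+\xi)h$ on $I_k$,
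\begin{equation}\label{eq:FN}
\partial_tF^N+\hat b\rho^N=\partial_xQ\quad\text{in }(x_0,x_N),\qquad \partial_tF^N=0\quad\text{outside }[x_0,x_N].
\end{equation}

We write $E=F^N-F$. The reflection $x\mapsto-x$, $k\mapsto N-k$ preserves \eqref{eq:pde} and \eqref{eq:ode} and changes the sign of $E$. Every estimate below for $\{E>0\}$ therefore has a counterpart for $\{E<0\}$.

\subsection{Bounds on the interaction term}

Let $B=\|K'\|_{L^\infty}$ and $a=K'(0+)$. Then $K'=a\sgn+\Gamma$, where $\Gamma$ is bounded and Lipschitz and $\Gamma'=K''$ a.e. The definition of $b_k$ gives
\begin{equation}\label{eq:bk}
|b_k|\le B,\qquad|b_{k+1}-b_k|\le C_K(d_k+h).
\end{equation}
Moreover, for $x\in I_k$,
\begin{equation}\label{eq:cons}
|b-\hat b|\le|K'*(\rho^N-\rho)|+C_K(d_k+h)+h\int_{0<|y|<x_N-x_0}|K''(y)|\dd y .
\end{equation}
Indeed, $K'*\rho^N=a(2F^N-1)+\Gamma*\rho^N$ oscillates by at most $C_K(d_k+h)$ on $I_k$. To compare $K'*\rho^N(x_i)$ with $-b_i$, assign to each $j\ne i$ the cell adjacent to $x_j$ on the side facing $x_i$. Every cell is used once, and contributes an error of at most $h$ times the oscillation of $K'(x_i-\cdot)$ in its interior. This proves \eqref{eq:cons}.

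Finally, if \eqref{eq:KBV} holds or $E\in L^1$, integration by parts gives
\begin{equation}\label{eq:KE}
K'*(\rho^N-\rho)=2aE+K''*E .
\end{equation}

\section{Energy estimates for the particle approximations}

The two lemmas of this section hold as long as the solution of \eqref{eq:ode} exists and is ordered. Neither bound depends on the initial configuration.

\begin{lemma}\label{lem:pressure}
For all $k$ and all $r>0$, we have $\int_0^tp_k\dd s\le\frac1r+t\phi(r)+4Bt$.
\end{lemma}

\begin{proof}
For $-1\le k\le N$ let $Z_k(t)=-h\sum_{j\le k}(x_j(t)-x_j(0))$. Then $|\dot Z_k-p_k|\le2B$, and $\Delta Z_k\ge-hd_k$ for $0\le k<N$.

Suppose that $k$ maximizes $Z_k-\psi_k/r$ at some time. If $0\le k<N$, then $\Delta Z_k\le-h^2/r$, so $d_k\ge h/r$ and $p_k\le\phi(r)$. If $k\in\{-1,N\}$, then $p_k=0$. Hence the maximum, which vanishes at $t=0$, grows at rate at most $\phi(r)+2B$. The claim follows.
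\end{proof}

For $r>0$ let $V_r(t)$ be the total variation of $(\phi(\rho^N(t))-\phi(r))_+$ on $\R$.

\begin{lemma}\label{lem:energy}
For all $r>0$,
\[
\int_0^ts\,V_r(s)^2\dd s\le\frac4r\Big(\frac1r+t\phi(r)+4Bt\Big)+2B^2t^2 .
\]
\end{lemma}

\begin{proof}
Let $\pi_k=(p_k-\phi(r))_+$ and consider the truncated internal energy
\[
\mathcal E=\sum_{k=0}^{N-1}\int_{d_k}^\infty\big(\phi(h/y)-\phi(r)\big)_+\dd y,\qquad 0\le\mathcal E\le\frac hr\sum_{k=0}^{N-1}p_k .
\]
Summation by parts and the Cauchy--Schwarz inequality give
\[
\dot{\mathcal E}=\sum_{k=0}^N(\pi_k-\pi_{k-1})\dot x_k\le BV_r-\frac1h\sum_{k=0}^N(\pi_k-\pi_{k-1})^2\le BV_r-\frac{V_r^2}2\le B^2-\frac{V_r^2}4 .
\]
Multiply by $s$, integrate over $(0,t)$, and bound $\int_0^t\mathcal E$ by Lemma~\ref{lem:pressure}.
\end{proof}

\section{$L^\infty$ bound}

We combine Lemma~\ref{lem:energy} with a maximum principle, in which the concave barrier $\psi$ absorbs the interaction.

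\begin{proof}[Proof of Theorem~\ref{thm:linfty}]
Peano's theorem gives a local ordered solution. If $x,\tilde x$ are two such solutions, then
\[
\frac12\frac d{dt}|x-\tilde x|^2=\frac1h\sum_k(d_k-\tilde d_k)(p_k-\tilde p_k)+\sum_k(x_k-\tilde x_k)(b_k-\tilde b_k)\le C|x-\tilde x|^2,
\]
because $p_k$ is a decreasing function of $d_k$ and $b_k$ is Lipschitz on ordered configurations. So the solution is unique.

Let $D=2C_K+1$ and $u(t)=\max_{-1\le k\le N}(p_k-D\psi_k)$. Suppose that $u(t)>\phi(1)$, and let $k$ be any maximizing index. Then $0\le k<N$, $d_k<h$ and $\Delta p_k\le-Dh^2$. By \eqref{eq:d} and \eqref{eq:bk}, $\dot d_k\ge Dh-2C_Kh>0$, so $p_k$ is strictly decreasing near $t$. It follows that $\max\{u,\phi(1)\}$ is nonincreasing, whence
\begin{equation}\label{eq:mp}
\max_kp_k(t)\le\max_kp_k(s)+\phi(1)+D,\qquad 0\le s\le t .
\end{equation}
As $\phi$ is unbounded, the particles do not collide. Their velocities stay bounded, so the solution is global. The choice $s=0$ gives the first bound.

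By Lemma~\ref{lem:energy} there is $s\in(0,t)$ with $V_r(s)\le C(1+\phi(r)+\frac1{rt})$. Since $\max_kp_k(s)\le\phi(r)+V_r(s)$, the second bound follows from \eqref{eq:mp}.
\end{proof}

\section{Convergence of the scheme}

In this section we prove Theorem~\ref{thm:conv}. Configurations with $\rho^N(0)\to\bar\rho$ always exist, for instance \eqref{eq:init}. It therefore suffices to show that every subsequence has a further subsequence converging to a weak solution, and that weak solutions are unique.

\subsection{$L^1$-compactness}

Let $\omega(t)=t+\inf_{r>0}(\frac1r+t\phi(r))$, so that $\omega(0+)=0$. Cells with $\rho_k>1$ have length less than $h$, so Lemma~\ref{lem:pressure} yields
\begin{equation}\label{eq:Pint}
\int_0^t\!\!\int_{\{\rho^N>1\}}\phi(\rho^N)\dd x\dd s\le C\omega(t).
\end{equation}
By \eqref{eq:weakN},
\[
\Big|\int\chi\dd\mu^N(t)-\int\chi\dd\mu^N(0)\Big|\le C\omega(t)\big(\|\chi'\|_{L^\infty}+\|\chi''\|_{L^1}+\|\chi''\|_{L^\infty}\big).
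\]
This gives equicontinuity at $t=0$. Applied to $\chi(\cdot/R)$, with $1-\chi$ a cut-off, it also gives tightness, locally uniformly in time. Equicontinuity at positive times follows from \eqref{eq:weakN} and Theorem~\ref{thm:linfty}. Hence, along a subsequence, $\mu^N(t)$ and $\rho^N(t)$ converge narrowly for every $t$ to a narrowly continuous curve $\rho(t)$ with $\rho(0)=\bar\rho$. By Theorem~\ref{thm:linfty}, $\rho$ is bounded for $t\ge\tau>0$.

Fix $T$. By Lemma~\ref{lem:energy} there are $c_i>0$ such that $\mathcal V^N(t)=t\sum_{i\ge1}c_iV_{1/i}(t)^2$ satisfies $\int_0^T\mathcal V^N\le1$ for all $N$.

Fix $t>0$ and consider a subsequence along which $\mathcal V^N(t)$ is bounded. By Helly's theorem, along a further subsequence all the functions $(\phi(\rho^N(t))-\phi(1/i))_+$ converge pointwise. Then so does $\rho^N(t)$. By bounded convergence the limit is $\rho(t)$, and by Scheff\'e's lemma the convergence holds in $L^1(\R)$. We have shown that, for every $\Lambda>0$ and $t\in(0,T]$,
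\[
\|\rho^N(t)-\rho(t)\|_{L^1}\one_{\{\mathcal V^N(t)\le\Lambda\}}\to0 .
\]
Dominated convergence and Chebyshev's inequality give $\limsup_N\int_0^T\|\rho^N-\rho\|_{L^1}\le2/\Lambda$. Thus $\rho^N\to\rho$ in $L^1((0,T)\times\R)$.

\subsection{Limit PDE and uniqueness}

Since $K'$ is odd, the last term of \eqref{eq:weakN} equals
\[
-\frac12\iint K'(x-y)\big(\chi'(x)-\chi'(y)\big)\dd\mu^N(x)\dd\mu^N(y).
\]
For $\chi\in C_c^2$ the integrand, set to zero on the diagonal, is bounded and continuous. Moreover $\phi(\rho^N)\to\phi(\rho)$ in $L^1_{\rm loc}((0,\infty)\times\R)$. We can therefore pass to the limit in \eqref{eq:weakN}. By \eqref{eq:Pint} and Fatou's lemma, $\phi(\rho)\in L^1+L^\infty$. So $\rho$ is a weak solution.

Let $\tilde\rho$ be another weak solution with the same datum. Put $U=F-\tilde F$, $\beta=-\Gamma*\rho$ and $\tilde\beta=-\Gamma*\tilde\rho$. By \eqref{eq:F},
\[
\partial_tU=\partial_x(P-\tilde P)+a\,\partial_x\big((F+\tilde F-1)U\big)-\beta\,\partial_xU-(\beta-\tilde\beta)\tilde\rho .
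\]
Here $(P-\tilde P)\partial_xU\ge0$, $|\beta|+|\partial_x\beta|\le C$ and $|\beta-\tilde\beta|\le C\min\{1,\|U\|_{L^1}\}$.

Let $w=e^{-|x|/R}$ with $R\ge1$. For $t>0$ the function $U$ is Lipschitz in $x$, so mollification in $x$ allows us to test with $g'(U)w$, where $g$ is smooth and convex. Letting $g\to|\cdot|$, we obtain
\[
\frac d{dt}\int|U|w\le\int(P+\tilde P)|w'|+C\int|U|w+C\min\{1,\|U\|_{L^1}\}.
\]
Also $\int|U(t)|w\to0$ as $t\to0$.

For each $\kappa>0$ the set $\{P+\tilde P>\kappa\}$ has finite measure in $(0,T)\times\R$, so $P+\tilde P$ is integrable on it. Since $|w'|\le1/R$ and $\int|w'|=2$, it follows that $\int_0^T\!\int(P+\tilde P)|w'|\to0$ as $R\to\infty$. Applying Gronwall's lemma and letting $R\to\infty$, we find
\[
\|U(t)\|_{L^1}\le C\int_0^t\min\{1,\|U(s)\|_{L^1}\}\dd s,\qquad t\le T .
\]
Hence $U=0$, and Theorem~\ref{thm:conv} is proved.\qed

\section{Rate of convergence}

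We now work under the hypotheses of Theorem~\ref{thm:rate}, with $t\le T$. Constants depend only on $m,q,A,K,T$. Set
\[
\eps=h^{2/(m+1)},\qquad \Lambda_N=\begin{cases}1&\text{if }m>1,\\ \sqrt{\log N}&\text{if }m=1.\end{cases}
\]
At density $\eps$, the length $h/\eps$ of a cell equals the diffusion length $\eps^{(m-1)/2}$. By Theorems~\ref{thm:linfty} and~\ref{thm:conv},
\[
\rho^N,\rho\le M(t):=C(1+t^{-1/(m+1)}),\qquad M\ge1,\qquad\int_0^TM^m\dd t\le C .
\]
Let $\bar F=F(0,\cdot)$. By \eqref{eq:init}, the number of $k$ with $x_k(0)\le x$ lies between $(N+2)\bar F(x-h^2)-1$ and $(N+2)\bar F(x)$. Therefore
\begin{equation}\label{eq:E0}
|E(0,x)|\le2h+\bar F(x)-\bar F(x-h^2),\qquad \mu^N(0)(\{|x|>y\})\le3\bar\rho(\{|x|>y-1\}).
\end{equation}
Note that $\bar F-\bar F(\cdot-h^2)$ has integral $h^2$.

\subsection{Tails and entropies}

\begin{lemma}\label{lem:tails}
If $q<\infty$, then $\int_{|x|>y}(\rho^N+\rho)\dd x\le Cy^{-q}$ for all $y>0$. For every $q$,
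\[
x_0(t)\ge x_0(0)-C\Lambda_N,\qquad x_N(t)\le x_N(0)+C\Lambda_N,\qquad\int_0^T(p_0+p_{N-1})\dd t\le Ch\Lambda_N .
\]
In particular, if $q=\infty$ and $m>1$, then $\rho^N$ and $\rho$ are supported in a fixed bounded interval.
\end{lemma}

\begin{proof}
Let $\chi>0$ be monotone, with $|\chi'|\le\beta\chi$ and $|\chi''|\le\beta^2\chi$. Then $\int\chi\rho^N\le\int\chi\dd\mu^N$, and \eqref{eq:weakN} gives
\[
\int\chi\dd\mu^N(t)\le e^{C(\beta+\beta^2)}\int\chi\dd\mu^N(0).
\]
The choices $\chi=(1+e^{y\pm x})^{-1}$, $\beta=1$, together with \eqref{eq:E0}, prove the tail bound for $\rho^N$, and hence for $\rho$. If $m=1$, the choice $\chi=e^{\beta(x-x_N(0))}$, $\beta=\sqrt{\log N}$, proves the bound on $x_N$.

If $m>1$, let $y_k=\sum_{j=1}^kh(jh)^{-1/m}\in[0,\frac m{m-1}]$. At an index minimizing $x_k-y_k$ we have $p_k\le(k+1)h$ and $p_{k-1}\ge kh$, so $\dot x_k\ge-B-1$. Thus $x_0(t)\ge x_0(0)-\frac m{m-1}-(B+1)t$.

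In both cases the other endpoint is handled by reflection. The last estimate follows from $p_0=h(b_0-\dot x_0)$ and $p_{N-1}=h(\dot x_N-b_N)$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $f:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, vanish near $0$, and grow at most logarithmically. Let $H(r)=r\int_r^\infty f(s)s^{-2}\dd s$. Then, with $C$ independent of $f$,
\[
\int_0^T\sum_{k=0}^N(p_k-p_{k-1})\big(f(\rho_k)-f(\rho_{k-1})\big)\dd t\le Ch\sup_{t\le T}\int H(\rho^N)\dd x .
\]
\end{lemma}

\begin{proof}
We have $\frac d{dt}\int H(\rho^N)=\sum_kf(\rho_k)\dot d_k$. By \eqref{eq:d}, this is $1/h$ times the sum in the statement, plus $\sum_kf(\rho_k)(b_{k+1}-b_k)$. Since $0\le f\le H$, \eqref{eq:bk} bounds the modulus of the latter by $CM\int H(\rho^N)$. Integrate in time.
\end{proof}

For $f(r)=\log_+(r/r_*)$, one has $H(r)=r/r_*$ if $r\le r_*$ and $H(r)=1+\log(r/r_*)$ otherwise.

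\subsection{A comparison functional}

Fix $L\ge1$, $\lambda\ge0$ and a weight $w$, in one of the following two situations:
\begin{itemize}
\item[(a)] $q<\infty$, $\lambda=0$ and $w(x)=e^{-|x-x^*|/R}$, with $R\ge1$ and $x^*\in\R$;
\item[(b)] $q=\infty$, $m>1$ and $w\equiv1$.
\end{itemize}
Omitting the time variable, define
\begin{gather*}
G(x,\tau)=F^N(x)-F(x+\lambda\tau)-h(e^\tau-1),\qquad \Phi=\int w(x)\int_0^LG(x,\tau)_+\dd\tau\dd x,\\
\theta(x)=\big|\{\tau\in[0,L]:G(x,\tau)>0\}\big|,\qquad Y(x)=x+\lambda\theta(x).
\end{gather*}
For $t>0$, $G$ is Lipschitz and $\partial_\tau G\le-h$. So $\theta$ is Lipschitz and $\{\theta>0\}=\{E>0\}$.

On $\Omega=\{0<\theta<L\}$ we have $F^N(x)=F(Y)+h(e^\theta-1)$, and $\partial_x\theta=0$ a.e.\ outside $\Omega$. Taking difference quotients in this identity shows that the slopes of $Y$ lie between $(1+\lambda M/h)^{-1}$ and $1+\lambda M/h$. Thus $Y$ is increasing and bi-Lipschitz, and the chain rule gives
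\begin{equation}\label{eq:thetax}
\partial_x\theta=\frac{\rho^N-\rho(Y)}{\lambda\rho(Y)+he^\theta},\qquad\partial_xY=\frac{\lambda\rho^N+he^\theta}{\lambda\rho(Y)+he^\theta}\qquad\text{a.e.\ in }\Omega .
\end{equation}
In particular, the dissipation
\[
\cD=\int w\,\partial_x\theta\,\big(\phi(\rho^N)-P(Y)\big)\dd x
\]
has a nonnegative integrand.

Let $\sigma(r)=r/(h+\lambda r)$ and $\ell_k=|\log\sigma(\rho_k)-\log\sigma(\rho_{k-1})|$, so that $\ell_0=\ell_N=\infty$. The consistency error will be measured by
\[
\cS=\sum_{k=0}^N|p_k-p_{k-1}|\min\{L,\ell_k\}\quad\text{if }\lambda=0,\qquad
\cS=L\sum_{k=0}^N|p_k-p_{k-1}|\min\{1,\ell_k\}\quad\text{if }\lambda>0 .
\]

\begin{proposition}\label{prop:main}
The function $\Phi$ is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$. It satisfies
\begin{equation}\label{eq:coerc}
\frac\lambda2\int\theta^2\rho^N\le\Phi,\qquad h\int_{\{\theta>0\}}we^\theta\le\Phi+e^2h\int_{\{\theta>0\}}w .
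\end{equation}
Moreover, with $C$ independent of $L,\lambda,w$,
\begin{equation}\label{eq:main}
\dot\Phi+\tfrac12\cD\le C\cS+CM\Phi+\int w\theta\rho^N|b-\hat b|+\int|w'|\,\theta\,|Q-P| .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: proof of \eqref{eq:coerc}.} For the first inequality we may assume $\lambda>0$, so that $w\equiv1$. The integral $\int G(x,\tau)_+\dd x$ is the area of
\[
\{(x,z):\ F(x+\lambda\tau)+h(e^\tau-1)<z\le F^N(x)\}.
\]
If $\tau<\theta(y)$, the section of this set at height $z=F^N(y)$ contains $[y,y+\lambda(\theta(y)-\tau)]$. Hence the area is at least $\lambda\int(\theta-\tau)_+\rho^N$, and we integrate in $\tau$.

For the second inequality, note that $G\ge h(e^\theta-e^\tau)$ when $\tau<\theta$. So $\Phi\ge h\int w(\theta e^\theta-e^\theta+1)$. The bracket is nonnegative, and it exceeds $e^\theta$ when $\theta\ge2$.

\emph{Step 2: the derivative of $\Phi$.} We have $\dot\Phi=\int w\int_0^\theta\partial_tG\dd\tau\dd x$. Inserting \eqref{eq:F} and \eqref{eq:FN} and integrating by parts in $x$, we get
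\begin{align}
\dot\Phi={}&-\int w\,\partial_x\theta\,\big(Q-P(Y)\big)-\int w'\theta\,(Q-P)+\frac{p_{N-1}}2(w\theta)(x_N)-\frac{p_0}2(w\theta)(x_0)\notag\\
&+\int w\int_0^\theta\big[(b\rho)(x+\lambda\tau)-(\hat b\rho^N)(x)\big]\dd\tau\dd x .\label{eq:dPhi}
\end{align}
In the second term we used that $\lambda=0$ whenever $w'\not\equiv0$.

To justify \eqref{eq:dPhi}, replace $F$, $P$ and $b\rho$ by their mollifications in $x$, indexed by $n$. The computation is then classical on compact subintervals of $(0,T]$. The corresponding functions $\theta_n$ converge uniformly to $\theta$ with bounded derivatives, and the maps $Y_n$ are uniformly bi-Lipschitz. Hence $\partial_x\theta_n\to\partial_x\theta$ weakly$^*$ and $P_n(Y_n)\to P(Y)$ in $L^1_{\rm loc}$, so the time-integrated identity passes to the limit. Continuity of $\Phi$ at $t=0$ follows by dominated convergence.

\emph{Step 3: the drift and the boundary.} The last bracket in \eqref{eq:dPhi} equals
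\[
-b(x+\lambda\tau)\,\partial_xG+\big(b(x+\lambda\tau)-\hat b(x)\big)\rho^N(x).
\]
We have $|b|\le B$, $|\partial_xb|\le CM$ and $|w'|\le w$. After an integration by parts, the first summand contributes at most $CM\Phi$. The second contributes at most $\int w\theta\rho^N|b-\hat b|+CM\lambda\int\theta^2\rho^N$, and we apply \eqref{eq:coerc}. The boundary terms are at most $Lp_{N-1}/2\le\cS$.

\emph{Step 4: the diffusion.} On $I_k$ write
\[
-\partial_x\theta\,(Q-P(Y))=-\tfrac12\partial_x\theta\,(p_k-P(Y))-\tfrac12\partial_x\theta\,(2Q-p_k-P(Y)).
\]
The first term produces $-\cD/2$; outside $[x_0,x_N]$ we have $Q=\phi(\rho^N)=0$ and there is no error. By \eqref{eq:thetax}, the second term is positive only if $P(Y)$ lies between $p_k$ and $2Q-p_k$. By \eqref{eq:Q}, $2Q-p_k$ is a convex combination of $p_{k-1},p_k,p_{k+1}$. Since $w\le1$, the second term therefore contributes at most
\[
\frac12\sum_{k=0}^{N-1}\sum_{j=k\pm1}|p_j-p_k|\,J_{kj},\qquad J_{kj}=\int_{I_k}|\partial_x\theta|\,\one_{\{\rho(Y)\text{ between }\rho_k\text{ and }\rho_j\}}\dd x .
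\]

Let $\ell=|\log(\sigma(\rho_j)/\sigma(\rho_k))|$. By \eqref{eq:thetax}, on $I_k$ we have
\[
|\partial_x\theta|\le\frac{|\rho_k-\rho(Y)|}{h+\lambda\rho(Y)}=\frac1{d_k}\Big|1-\frac{\sigma(\rho(Y))}{\sigma(\rho_k)}\Big|,\qquad\partial_x\theta\le\frac1{d_k}.
\]
The first bound gives $J_{kj}\le|1-\sigma(\rho_j)/\sigma(\rho_k)|$. This is at most $C\min\{1,\ell\}$ if $\sigma(\rho_j)\le e\,\sigma(\rho_k)$.

In the remaining case $\rho_j>\rho_k$ and $\ell>1$. By the second bound, the positive variation of $\theta$ on $I_k$ is at most $1$. So for every $s\ge0$ the total variation of $\min\{\theta,s\}$ on $I_k$ is at most $s+2$. Taking $s=L$ gives $J_{kj}\le3L$.

If $\lambda=0$, we also take $s=\ell$. Where $\theta>\ell$ and $\rho(Y)\in[\rho_k,\rho_j]$, we have $|\partial_x\theta|\le\rho_j/(he^\ell)=1/d_k$. Hence $J_{kj}\le\ell+3\le4\ell$. In all cases the sum is at most $C\cS$.
\end{proof}

\subsection{Data with polynomial tails}

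In this subsection $\lambda=0$ and $L=\log(N+1)$. Then
\[
\theta=\log(1+E_+/h),\qquad\Phi=\int w\,\eta(E_+),\qquad\text{where }\eta(u)=\int_0^u\log(1+s/h)\dd s .
\]
In situation (a) we choose $R=\eps^{-1/(q+1)}$, which is a positive power of $N$. In situation (b) we set $R=L$. In both cases $\int_{\{E\ne0\}}w\le CR$.

\begin{proposition}\label{prop:basic}
With these choices, and uniformly in $x^*$,
\begin{equation}\label{eq:basic}
\sup_{t\le T}\int w\,\eta(|E|)+\int_0^T\!\!\int w\,\frac{(\rho^N-\rho)(\phi(\rho^N)-\phi(\rho))}{h+|E|}\le ChR .
\end{equation}
Consequently, for every $\delta>0$,
\begin{equation}\label{eq:level}
\int_0^T\!\!\int_{\{\max(\rho^N,\rho)\ge\delta\}}w\,|\rho^N-\rho|\le C\delta^{(1-m)/2}hR .
\end{equation}
\end{proposition}

\begin{proof}
We estimate the terms on the right-hand side of \eqref{eq:main}.

\emph{Step 1: $\int_0^T\cS\le ChR$.} Let $\gamma=\frac q{2(q+1)}$, with $\gamma=\frac12$ if $q=\infty$. Define the concave function
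\[
U(u)=u^{1-\gamma}\quad\text{for }u\le1,\qquad U(u)=1+(1-\gamma)\log u\quad\text{for }u\ge1 .
\]
We claim that
\begin{equation}\label{eq:U}
\int U(\rho^N/\eps)\dd x\le CR .
\end{equation}
In situation (b) this is Jensen's inequality on a bounded interval. In situation (a), Lemma~\ref{lem:tails} shows that the mean of $\rho^N/\eps$ on $\{2^iR<|x|\le2^{i+1}R\}$ is at most $C2^{-i(q+1)}$, for all $i\in\mathbb Z$. Jensen's inequality bounds the integral by $CR\sum_i2^iU(C2^{-i(q+1)})$, and this series converges because $(1-\gamma)(q+1)>1$.

Let $f(r)=\log_+(r/\eps)$. For $0<r\le s$ we have
\begin{equation}\label{eq:pair}
(s^m-r^m)\log(s/r)\le C(s^m-r^m)\big(f(s)-f(r)\big)+C\eps^m(\eps/r)^\gamma\one_{\{r<\eps\}} .
\end{equation}
This is clear if $r\ge\eps$. Otherwise put $y=\eps/r>1$. If $s\ge\eps y^{\gamma/(2m)}$, then $\log(s/r)\le(1+2m/\gamma)f(s)$. If not, the left-hand side is at most $C\eps^my^{\gamma/2}\log y\le C\eps^my^\gamma$.

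Apply \eqref{eq:pair} to the terms $0<k<N$ of $\cS$. By Lemma~\ref{lem:entropy} and \eqref{eq:U}, the first part has time integral at most $ChR$. For the second part, $\eps^{m+1}=h^2$ gives
\[
\sum_{0<\rho_k<\eps}\eps^m(\eps/\rho_k)^\gamma=h\int_{\{\rho^N<\eps\}}(\rho^N/\eps)^{1-\gamma}\le ChR .
\]
By Lemma~\ref{lem:tails}, the terms $k=0,N$ have time integral at most $ChL\Lambda_N\le ChR$.

\emph{Step 2: the weight.} This term occurs only in situation (a), where $|w'|=w/R$. Since $|\phi(\rho^N)-P|\le mM^{m-1}|\rho^N-\rho|$, Young's inequality and \eqref{eq:coerc} give
\[
\int|w'|\,\theta\,|\phi(\rho^N)-P|\le\frac\cD4+CM^{m-1}\frac{L^2}{R^2}\,h\int_{\{\theta>0\}}we^\theta\le\frac\cD4+CM^m(\Phi+hR).
\]
Next let $\alpha_k=\frac L{2R}\int_{I_k}w$, so that $\sum_k\alpha_k\le L$ and $\alpha_k\le Ld_k/R$. By \eqref{eq:Q},
\[
\int|w'|\,\theta\,|Q-\phi(\rho^N)|\le\sum_{k=0}^{N-1}\sum_{j=k\pm1}\alpha_k|p_j-p_k| .
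\]
Fix $\kappa=\kappa(m,q)\in(0,1)$ so small that $(N+1)^{m\kappa}L^2\le CR$, and let $\ell=|\log(\rho_j/\rho_k)|$. If $\ell\ge\kappa\alpha_k$, then $\alpha_k\le\min\{L,\ell\}/\kappa$, so these terms add up to at most $C\cS$. If $\ell<\kappa\alpha_k$, then
\[
|p_j-p_k|\le m\ell e^{m\ell}p_k\le m(N+1)^{m\kappa}\frac LR\,hM^{m-1},
\]
so these terms add up to at most $ChM^m$.

\emph{Step 3: the interaction.} By \eqref{eq:cons}, \eqref{eq:KE} and $\rho_kd_k=h$,
\[
\rho^N|b-\hat b|\le CM\big(\nu*|E|+h\big),\qquad\nu=\delta_0+|K''|\dd x .
\]
The measure $\nu$ is finite in situation (a), by \eqref{eq:KBV}. In situation (b) we restrict it to a bounded interval, which is harmless because the supports are bounded.

Since $\eta'$ is concave, $u\eta'(u)\le2\eta(u)$. By convexity of $\eta$, it follows that $\eta'(u)v\le\eta(u)+\eta(v)$ for $u,v\ge0$. Let $\Psi=\sup_{x^*}\int w\,\eta(|E|)$, which is a bounded function of time. As $\theta=\eta'(E_+)$ and the family of weights is translation invariant,
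\[
\int w\theta\rho^N|b-\hat b|\le CM(\Psi+hR).
\]

\emph{Step 4: conclusion.} We have obtained $\dot\Phi+\frac14\cD\le C\cS+CM^m(\Psi+hR)$, and the same holds for $E_-$. Moreover $\Psi(0)\le ChR$, by \eqref{eq:E0} and because $\eta'\le L$ on $[0,1]$. Add the two inequalities, integrate in time, take the supremum over $x^*$ and apply Gronwall's lemma. Since $\rho^N=\rho$ a.e.\ on $\{E=0\}$, this proves \eqref{eq:basic}.

Finally, $(r-s)(r^m-s^m)\ge\max(r,s)^{m-1}(r-s)^2$, and $\int_{\{E\ne0\}}w(h+|E|)\le ChR$ by \eqref{eq:coerc}. So \eqref{eq:level} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate} for $q<\infty$]
Use \eqref{eq:level} with $x^*=0$ and $\delta=\eps$ on $[-R,R]$, and Lemma~\ref{lem:tails} outside. Then
\[
\int_0^T\!\!\int|\rho^N-\rho|\le C\big(\eps R+\eps^{(1-m)/2}hR+R^{-q}\big).
\]
Each of the three terms equals $\eps^{q/(q+1)}=\mathcal R_N$.
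\end{proof}

\subsection{Compactly supported data, $m>1$}

The same argument would now give the rate $\eps\log N$. We remove the logarithm by taking $\lambda>0$.

\begin{proof}[Proof of Theorem~\ref{thm:rate} for $q=\infty$, $m>1$]
Fix an integer $i\ge0$ with $\delta:=2^i\eps\le\sqrt\eps$, and let $\Pi(r)=\min\{\max\{r,\delta\},2\delta\}$. We shall prove that
\begin{equation}\label{eq:slice}
\int_0^T\!\!\int|\Pi(\rho^N)-\Pi(\rho)|\le C\eps\,(i+1)^2\big(2^{-i(m-1)/2}+(2/e)^i\big).
\end{equation}
This suffices. Summing over $i$, the levels between $\eps$ and $\sqrt\eps$ contribute at most $C\eps$ to the $L^1$ error. The levels below $\eps$ contribute at most $C\eps$, because the supports are bounded. By \eqref{eq:level}, the levels above $\sqrt\eps$ contribute at most $C\eps^{1+(m-1)/4}\log N\le C\eps$.

We apply Proposition~\ref{prop:main} with $\lambda=h/\delta$ and $L=i+1$. For $r\ge\eps$, a cell of density at most $2r$ has length at least $h/(2r)$. Hence
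\begin{equation}\label{eq:count}
\#\{k:\min(\rho_{k-1},\rho_k)\le2r\}\le Cr/h .
\end{equation}

\emph{Step 1: the consistency error.} Let $f(r)=\log_+(\sigma(r)/\sigma(\eps))$. Then $f$, and hence $H$, is at most $\log(1+\delta/\eps)\le L$. Let $r\le s$ be the two values $\rho_{k-1},\rho_k$.
\begin{itemize}
\item If $r\ge\eps$, then $f(s)-f(r)=\ell_k$.
\item If $r<\eps$ and $s\ge2\eps$, then $f(s)-f(r)\ge\log\frac43$.
\item The remaining indices have $s<2\eps$. By \eqref{eq:count}, they contribute at most $C\eps^{m+1}/h=Ch$ to $\sum_k|p_k-p_{k-1}|$.
\end{itemize}
Lemma~\ref{lem:entropy} therefore gives
\begin{equation}\label{eq:Sdelta}
\int_0^T\sum_{k=0}^N|p_k-p_{k-1}|\min\{1,\ell_k\}\dd t\le ChL .
\end{equation}

\emph{Step 2: the interaction.} Let $\zeta=h\eps^{-1/4}$. For $u>\zeta$ we have $\eta(u)\ge\frac12u\eta'(u)\ge c\,u\log N$. So \eqref{eq:basic} gives
\[
\int_{\{|E|>\zeta\}}|E|\le Ch,\qquad\|E\|_{L^1}\le C\zeta .
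\]
By \eqref{eq:cons}, \eqref{eq:KE}, Young's inequality and \eqref{eq:coerc},
\[
\int\theta\rho^N|b-\hat b|\le C\zeta\int\theta\rho^N+CMLh\le C\Phi+C\frac{\zeta^2}\lambda+CMLh\le C\Phi+CMLh,
\]
where we used $\zeta^2/\lambda=h\delta/\sqrt\eps\le h$. Also $\Phi(0)\le L\|E(0)\|_{L^1}\le CLh$. From \eqref{eq:main}, \eqref{eq:Sdelta} and Gronwall's lemma we conclude that
\begin{equation}\label{eq:Phidelta}
\sup_{t\le T}\Phi+\int_0^T\cD\dd t\le ChL^2 .
\end{equation}

\emph{Step 3: return to the densities.} The map $Y$ is an increasing homeomorphism which fixes every point outside $\{\theta>0\}=\{E>0\}$. It therefore maps this set onto itself. It moves points by at most $\lambda L$, so
\begin{equation}\label{eq:split}
\int_{\{E>0\}}|\Pi(\rho)-\Pi(\rho^N)|\le\int_{\{\theta>0\}}|\Pi(\rho(Y))-\Pi(\rho^N)|\,\partial_xY\dd x+\lambda L\,TV(\Pi(\rho^N)).
\end{equation}
As $\theta$ has compact support, $\int e^\theta\partial_x\theta=0$. Thus \eqref{eq:coerc} and \eqref{eq:Phidelta} give
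\begin{equation}\label{eq:etheta}
\int_{\{\theta>0\}}e^\theta\,\partial_xY=\int_{\{\theta>0\}}e^\theta\le CL^2 .
\end{equation}
So the set $\{\theta=L\}$ contributes at most $C\delta e^{-L}L^2$ to the integral on the right of \eqref{eq:split}.

On $\Omega$ we use the inequality
\[
|\Pi(r)-\Pi(s)|^2\le5\,\delta^{1-m}\,\frac{(r-s)(r^m-s^m)}{1+r/\delta},\qquad r,s\ge0 .
\]
For $r\le4\delta$ it follows from $|r^m-s^m|\ge\delta^{m-1}|\Pi(r)-\Pi(s)|$. For $r>4\delta$ we may assume $s<2\delta$, and then $r-s\ge r/2$ and $r^m-s^m\ge\delta^m$.

Now $\lambda\rho^N+he^\theta\le he^\theta(1+\rho^N/\delta)$, so \eqref{eq:thetax} yields
\[
\int_\Omega|\Pi(\rho(Y))-\Pi(\rho^N)|^2\,\frac{\partial_xY}{he^\theta}\le5\,\delta^{1-m}\cD .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:Phidelta} and \eqref{eq:etheta}, the contribution of $\Omega$ has time integral at most $C\delta^{(1-m)/2}hL^2$.

It remains to bound the last term of \eqref{eq:split}. Since $(\log\sigma)'\ge1/(6\delta)$ on $[\delta,2\delta]$,
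\[
|\Pi(\rho_k)-\Pi(\rho_{k-1})|^2\le6\,\delta^{2-m}|p_k-p_{k-1}|\min\{1,\ell_k\}.
\]
By \eqref{eq:count}, at most $C\delta/h$ of these jumps are nonzero. The Cauchy--Schwarz inequality and \eqref{eq:Sdelta} give
\[
\lambda L\int_0^TTV(\Pi(\rho^N))\dd t\le C\,\frac{hL}\delta\Big(\frac\delta h\Big)^{1/2}\big(\delta^{2-m}hL\big)^{1/2}\le C\delta^{(1-m)/2}hL^2 .
\]
The set $\{E<0\}$ is treated by reflection. Since $\delta^{(1-m)/2}h=2^{-i(m-1)/2}\eps$ and $\delta e^{-L}\le(2/e)^i\eps$, we obtain \eqref{eq:slice}.
\end{proof}

\subsection{Compactly supported data, $m=1$}

\begin{proof}[Proof of Theorem~\ref{thm:rate} for $q=\infty$, $m=1$]
By Lemma~\ref{lem:tails}, the particles stay in $[-R,R]$ with $R=C\sqrt{\log N}\ge1$. We write $\|\cdot\|_p$ for the norm of $L^p((0,T)\times\R)$. Let $\mathsf g_t$ be the heat kernel and set
\[
\mathcal Tf(t)=\int_0^t\partial_{xx}\mathsf g_{t-s}*f(s)\dd s .
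\]

\emph{Step 1: Duhamel's formula.} By \eqref{eq:F} and \eqref{eq:FN}, the error $u=\rho^N-\rho$ solves
\[
\partial_tu-\partial_{xx}u=\partial_{xx}(Q-\rho^N)+\partial_xg,\qquad g=\tfrac12p_{N-1}\delta_{x_N}-\tfrac12p_0\delta_{x_0}+\rho^N(b-\hat b)-bu .
\]
By \eqref{eq:cons}, the total variation of the measure $g(t)$ is at most $2B\|u(t)\|_{L^1}+ChR+p_0+p_{N-1}$. Also $u(0)=\partial_xE(0)$ with $\|E(0)\|_{L^1}\le Ch$, and $\|\partial_x\mathsf g_t\|_{L^1}\le t^{-1/2}$.

Take $L^1$ norms in Duhamel's formula and integrate against $e^{-\beta t}$. For $\beta$ large, depending only on $B$, the term containing $u$ is absorbed. With Lemma~\ref{lem:tails} we obtain
\[
\|u\|_1\le ChR+C\|\mathcal T(Q-\rho^N)\|_1 .
\]

By \eqref{eq:Q}, $Q-\rho^N=\sum_{k=0}^Nf_k$, where $f_k$ is supported in the cells adjacent to $x_k$ and $\|f_k\|_{L^\infty}+TV(f_k)\le C|\rho_k-\rho_{k-1}|$. Call $k$ \emph{regular} if $0<k<N$ and $\frac12\le\rho_k/\rho_{k-1}\le2$. Split the sum accordingly as $f^{\rm reg}+f^{\rm irr}$.

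\emph{Step 2: regular indices.} Here $\|f_k\|_{L^2}^2\le Ch(\rho_k-\rho_{k-1})\log(\rho_k/\rho_{k-1})$. All cells have density at least $r_*=h/(2R)$. Apply Lemma~\ref{lem:entropy} with $f(r)=\log_+(r/r_*)$. By Jensen's inequality $\int H(\rho^N)\le2R(1+\log N)$, so
\[
\|f^{\rm reg}\|_2^2\le Ch^2R\log N .
\]
By Plancherel's theorem, $\|\mathcal Tf^{\rm reg}\|_2\le\|f^{\rm reg}\|_2$, and we use this on $|x|\le2R$. On $|x|>2R$ we use that $\partial_{xx}\mathsf g$ is integrable on $(0,T)\times\{|x|>1\}$. Together these give
\[
\|\mathcal Tf^{\rm reg}\|_1\le CR^{1/2}\|f^{\rm reg}\|_2+C\|f^{\rm reg}\|_1\le ChR\sqrt{\log N}\le Ch\log N .
\]

\emph{Step 3: irregular indices.} Now $\|f_k\|_{L^1}\le C|\rho_k-\rho_{k-1}||d_k-d_{k-1}|$ if $0<k<N$, and $\|f_k\|_{L^1}\le Ch$ if $k\in\{0,N\}$. By \eqref{eq:d} and \eqref{eq:bk},
\[
\frac12\frac d{dt}\sum_kd_k^2+\frac1h\sum_{k=1}^{N-1}|\rho_k-\rho_{k-1}||d_k-d_{k-1}|=2+\sum_kd_k(b_{k+1}-b_k)\le C+C\sum_kd_k^2 .
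\]
Since $\sum_kd_k(0)^2\le C$, Gronwall's lemma gives $\|f^{\rm irr}\|_1\le Ch$. Moreover $TV(f^{\rm irr})\le CM/h$. We use
\[
\|\partial_{xx}\mathsf g_\tau*f\|_{L^1}\le C\min\{\tau^{-1}\|f\|_{L^1},\ \tau^{-1/2}TV(f)\}
\]
and split the integral in $\tau$ at $h^4$. This yields
\[
\|\mathcal Tf^{\rm irr}\|_1\le C\log N\,\|f^{\rm irr}\|_1+Ch^2\int_0^TTV(f^{\rm irr})\dd t\le Ch\log N .
\]
Hence $\|u\|_1\le Ch\log N$, which completes the proof of Theorem~\ref{thm:rate}.
\end{proof}

\section{Optimality of the rates}

The lower bounds rest on one observation. Let $v$ be of the form \eqref{eq:rhoN} and let $J$ be an interval. Since $v$ has mass $h$ between consecutive nodes,
\begin{equation}\label{eq:alt}
\text{either}\quad\int_J|v-\rho(t)|\ge\int_J\rho(t),\quad\text{or $J$ contains at most }1+\frac2h\int_J\rho(t)\text{ nodes}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $\eps=h^{2/(m+1)}$ and $R=\eps^{-1/(q+1)}$, with $R=1$ if $q=\infty$. In the first two cases below $\mathcal R_N=\eps R$. There the datum is bounded, has mass $O(\eps R)$ in $[0,CR]$, and has its remaining mass in a fixed interval. So it satisfies the required bounds.

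\emph{Case $m>1$.} Recall the Barenblatt solution of unit mass \cite{Va},
\[
\mathcal B(t,x)=t^{-\frac1{m+1}}\Big(C_m-\frac{m-1}{2m(m+1)}\,x^2t^{-\frac2{m+1}}\Big)_+^{\frac1{m-1}} .
\]
Choose $l_0$ so that $\mathcal B(1+t,\cdot)$ is supported in $[-l_0/4,l_0/4]$ for $t\le T$. For $\alpha>0$, the function
\[
\mathcal B_\alpha(t,x)=\alpha^{\frac2{m+1}}\mathcal B\big(1+t,\ \alpha^{-\frac{m-1}{m+1}}x\big)
\]
is a solution of mass $\alpha$.

Take $\alpha=h/8$, $l=l_0\alpha^{(m-1)/(m+1)}$ and $n=\lfloor R/l\rfloor$. Then $n\to\infty$ and $n\alpha\asymp\eps R\to0$. Divide $J=[0,nl]$ into $n$ intervals of length $l$, and centre a copy of $\mathcal B_\alpha$ in each. Add $\mathcal B_{1-n\alpha}$, centred at $-l_0$. The supports are disjoint for $t\le T$, so the sum $\rho$ is the weak solution on $[0,T]$ with its own initial datum.

In the first alternative of \eqref{eq:alt} the error is at least $n\alpha$. In the second, $J$ contains at most $1+n/4$ nodes, so $v$ is constant on at least $n/2$ of the intervals. On each of them $\rho(t)$ vanishes on at least half of the interval, so its $L^1$ distance from any constant is at least $\alpha$. The error is therefore at least $n\alpha/2\ge c\,\eps R$.

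\emph{Case $m=1$, $q<\infty$.} Let $n=\lfloor R\rfloor$ and
\[
\bar\rho=\frac h{16\pi}(1+\cos x)\one_{[0,6\pi n]}+\Big(1-\frac{3nh}8\Big)\one_{[-1,0]} .
\]
On $J=[2\pi n,4\pi n]$ we have $\rho(t,x)=\frac h{16\pi}(1+e^{-t}\cos x)+O(e^{-cn^2})$, and the remainder is $o(h)$. By \eqref{eq:alt}, either the error is at least $nh/9$, or $v$ is constant on at least $n/2$ periods. Each such period contributes at least $ce^{-T}h$. In both cases the error is at least $c\,hR$.

\emph{Case $m=1$, $q=\infty$.} Let $\bar\rho=\one_{[-1,0]}$. The heat kernel representation gives
\[
\frac x{2t}\le-\frac{\partial_x\rho}\rho\le\frac{x+1}{2t}.
\]
For $i\ge1$ let $J_i=[\sqrt i,\sqrt{i+1}]$ and $\alpha_i=\int_{J_i}\rho(t)$, where $t\in[T/2,T]$. Since $|J_i|\asymp i^{-1/2}$, we have $|\partial_x\rho|\ge c\,\alpha_i/|J_i|^2$ on $J_i$. Moreover $\alpha_i\ge e^{-Ci}\ge h$ for $i\le c\log N$.

For such $i$, \eqref{eq:alt} says that either the error on $J_i$ is at least $h$, or $v$ has at most $n\le4\alpha_i/h$ pieces in $J_i$. On a piece of length $l$ the error is at least $\frac14l^2\min_{J_i}|\partial_x\rho|$. By the Cauchy--Schwarz inequality, the error on $J_i$ is then at least $c\,\alpha_i/n\ge ch$. Summing over $i\le c\log N$ gives the lower bound $c\,h\log N$.
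\end{proof}

\end{document}
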